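\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\q}{\langle q\rangle}
\newcommand{\uL}{\underline{L}}
\newcommand{\pb}{\bar\partial}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Lag}{\mathscr{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}

\begin{document}
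\title[A short proof of the stability of Minkowski spacetime]{A Short Proof of the Global Stability of Minkowski Spacetime for the Einstein-Nonlinear Electromagnetic System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of Speck's theorem that Minkowski spacetime is a globally stable solution of the Einstein equations coupled to a covariant Lagrangian model of electromagnetism whose weak-field limit is Maxwell's. We use the same wave coordinates, the same data and the same energy. The gravitational and electromagnetic equations are both written as divergence equations for closed forms, and global existence follows from one weighted energy inequality, applied twice. The bootstrap argument involves no integration along characteristics and no induction on the number of derivatives. It requires six commutations rather than eight. The sharp decay rates and the completeness of all geodesics are derived afterwards.
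\end{abstract}
\maketitle

\section{Introduction}

This article concerns a Lorentzian metric $g$ and a two-form $F$ on $\mathbb{R}^{1+3}$ that solve
\begin{equation}\label{E:system}
R_{\mu\nu}-\tfrac12 Rg_{\mu\nu}=T_{\mu\nu},\qquad dF=0,\qquad d\mathcal{M}=0 .
\end{equation}
The matter model is specified by a function $\Lag$ of the invariants $\mathfrak{I}_1=\frac12F^{\#\mu\nu}F_{\mu\nu}$ and $\mathfrak{I}_2=\frac14{}^\star\! F^{\#\mu\nu}F_{\mu\nu}$. Here $\star$ is the Hodge operator of $g$, and $\#$ means that indices are raised with $g$. With $\Lag_i=\partial\Lag/\partial\mathfrak{I}_i$,
\begin{equation}\label{E:constitutive}
{}^\star\!\mathcal{M}=2\Lag_1F+\Lag_2\,{}^\star\! F,\qquad
T_{\mu\nu}=-2\Lag_1g^{\alpha\beta}F_{\mu\alpha}F_{\nu\beta}+(\Lag-\mathfrak{I}_2\Lag_2)g_{\mu\nu}.
\end{equation}
We fix an integer $\ell\ge6$ and a number $0<\gamma<1/2$, and we assume that near the origin
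\begin{equation}\label{E:Lag}
\Lag\in C^{\ell+2},\qquad \Lag=-\tfrac12\mathfrak{I}_1+O(\mathfrak{I}_1^2+\mathfrak{I}_2^2).
\end{equation}
The Maxwell and Born--Infeld models are examples. The following result is due to Speck \cite{Sp} for $\ell\geq8$. Its precise form is Theorem \ref{T:main} in Section \ref{S:global}.

\begin{quote}
\textbf{Main Result.} Small asymptotically flat data for \eqref{E:system} have a global solution in wave coordinates. The solution is geodesically complete, its weighted energy grows at most like $(1+|t|)^{c\eps}$, where $\eps$ is the size of the data, and it converges to Minkowski spacetime at explicit rates.
\end{quote}

The data are fields $(\mathring g,\mathring K,\mathring{\mathfrak D},\mathring{\mathfrak B})$ on $\mathbb{R}^3$. They prescribe the two fundamental forms of $\{t=0\}$ and the one-forms $-{}^\star\!\mathcal{M}(\cdot,\hat N)$ and $-{}^\star\! F(\cdot,\hat N)$, where $\hat N$ is the future unit normal. We always assume the constraints: the Gauss and Codazzi equations hold, and $\mathring{\mathfrak D},\mathring{\mathfrak B}$ are $\mathring g$-divergence free. Let $\chi$ be a smooth function with $\chi(z)=0$ for $z\le1/2$ and $\chi(z)=1$ for $z\ge3/4$. We assume that
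\[
\mathring g_{jk}=\Big(1+\chi(r)\frac{2M}r\Big)\delta_{jk}+\mathring h^{(1)}_{jk},\qquad \mathring h^{(1)}\to0\ \text{ as } r=|x|\to\infty,
\]
and we measure the data by $E+|M|$, where
\begin{equation}\label{E:datanorm}
E^2=\sum_{j\le\ell}\int_{\mathbb{R}^3}(1+r^2)^{1/2+\gamma+j}\,\big|\partial_x^j(\partial_x\mathring h^{(1)},\mathring K,\mathring{\mathfrak D},\mathring{\mathfrak B})\big|^2\,dx .
\end{equation}
The dominant energy condition is imposed in \cite{Sp} to guarantee $M\ge0$. As observed there, the sign of $M$ is irrelevant to the analysis, so we assume neither.

\subsection{Comparison with previous work}

The stability of Minkowski spacetime was proved by Christodoulou and Klainerman \cite{CK} in vacuum and by Zipser \cite{Zi} with a Maxwell field. Lindblad and Rodnianski \cite{LR} gave a proof in wave coordinates, which Loizelet \cite{Lo} extended to Maxwell fields. For later developments see the survey \cite{Sh} and the recent vacuum proof \cite{LOW}. As far as we know, \cite{Sp} is the only earlier treatment of the class \eqref{E:Lag}.

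Speck's argument, like that of \cite{LR}, has three layers. Weak decay follows from the energy. It is then upgraded by integration along characteristics, inductively in the number of derivatives. Finally, a second induction closes a hierarchy of energy inequalities. Each layer is built once for the metric and once for the Faraday tensor. Our proof of global existence has neither the middle layer nor the second induction, and it treats the two fields together.

Most of the tools are borrowed. The splitting of the metric, the weight $w$, and the use of the gauge condition and of Hardy inequalities come from \cite{LR}. The spacetime integral produced by $w'$ is Alinhac's ghost weight gain \cite{Al}. Our energy current is Christodoulou's canonical stress \cite{Ch}, which Speck used for $F$. That Lie derivatives preserve the null structure of the Einstein equations was observed by Lindblad \cite{Li} and Lindblad--Taylor \cite{LT}.

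The closest precedent for our second energy is the work of Bigorgne, Fajman, Joudioux, Smulevici and Thaller \cite{BFJST} on massless Vlasov matter. Their hierarchy of norms includes an energy for the tangential components of the metric, with a weakened weight much like our $v$. Huneau \cite{Hu} earlier used weights to handle the failure of the null frame to commute with the wave operator. Ghanem \cite{Gh} uses componentwise energies in place of the $L^\infty$ estimate of \cite{LR}, with a view to exterior stability for Yang--Mills fields. What we add is the arrangement described next, in which two energies suffice and both are estimated at all orders at once.

\subsection{Discussion of the analysis}

\subsubsection{One type of equation} In wave coordinates, $F$ and the differentials $dg_{\mu\nu}$ are closed forms $\Phi$ for which $\dv(\sA\Phi)$ is of lower order. To first order in $g-m$, where $m$ is the Minkowski metric, the operator $\sA$ is given by the same formula in both cases. So one null condition, one commutation formula and one energy identity serve both fields.

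\subsubsection{One error term} We collect all the unknowns in a quantity $U$ and all the favorable ones in a quantity $G$. Nearly every nonlinear term is bounded by $\lambda G$, where $\lambda$ is the decay rate given by the Klainerman--Sobolev inequality. Such terms are integrable in time with a power to spare. Only two terms are borderline. The first has the explicit coefficient $O(|M|/t)$ at every order, so Gronwall's lemma handles it directly. The second is a source $L_\mu L_\nu P$ in the metric equation, where $L$ is the outgoing null vector and $P$ is quadratic in $F$ and in derivatives of tangential components of the metric.

\subsubsection{Two energies} Contracting the metric equation with $Z/\tau$, where $Z$ is a commutation field and $\tau\approx1+t+r$, turns $L_\mu L_\nu P$ into an error term. The price is a linear term $\tau^{-1}G$, which is integrable once the weight is weakened by the factor $(1+|r-t|)^{-\gamma}$. This gives an energy bound for the factors of $P$. Since $P$ is quadratic, the Klainerman--Sobolev inequality recovers the lost weight, and the full energy can then be estimated.

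\subsection{Outline of the article}
Section \ref{S:notation} fixes notation. Sections \ref{S:equations} and \ref{S:IVP} set up the equations and the initial value problem. Section \ref{S:algebra} contains the null structure. Section \ref{S:decay} draws the consequences of the bootstrap assumption, and Section \ref{S:energy} proves the energy inequality. The theorems are stated and proved in Section \ref{S:global}.

No estimate from the stability literature is used. We quote only the coordinate formula for the Ricci tensor, the classical local theory recalled in Section \ref{S:IVP}, and the unweighted Klainerman--Sobolev inequality.

\section{Notation}\label{S:notation}

We gather here the conventions used throughout. Implicit constants, and the constants $c,C$, depend only on $\ell,\gamma,\chi$ and $\Lag$. We work in $t\ge0$. Time reflection preserves the class \eqref{E:Lag}, and statements for $t\le0$ are understood after this reflection.

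\subsection{Frames and weights}
Indices are moved with $m=\mathrm{diag}(-1,1,1,1)$, except that $g^{\mu\nu}$ is the inverse of $g$. Traces are taken with $m$, and $|\cdot|$ is the Euclidean norm of the Cartesian components. We set
\[
q=r-t,\qquad \q=1+|q|,\qquad q_-=\max(-q,0),\qquad \tau=(1+t^2+r^2)^{1/2},\qquad\omega=x/r .
\]
The null frame $\cN$ consists of $L=\partial_t+\partial_r$, $\uL=\partial_t-\partial_r$, and orthonormal vectors $e_1,e_2$ tangent to the spheres. It is parallel along $\partial_t$ and $\partial_r$, and $L_\mu=\partial_\mu q$. Let $\cT=\{L,e_1,e_2\}$. For a two-tensor $k$, the seminorm $|k|_{\cT\cN}$ is the sum of $|k(X,Y)|$ over $X\in\cT$, $Y\in\cN$, and $|\partial k|_{\cT\cN}=\sum_\alpha|\partial_\alpha k|_{\cT\cN}$. The subscripts $L\cT$, $LL$, etc.\ are read in the same way. The derivatives tangent to the outgoing cones are $\pb_\mu=\partial_\mu+L_\mu\partial_t$.

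Our weights are
\[
w=\begin{cases}1+\q^{1+2\gamma},&q\ge0,\\ 1+\q^{-\gamma/5},&q<0,\end{cases}\qquad v=\q^{-\gamma}w,\qquad
\sigma=(\q w)^{-1/2}\approx\begin{cases}\q^{-1-\gamma},&q\ge0,\\ \q^{-1/2},&q<0.\end{cases}
\]
For $\varpi\in\{w,v\}$ we have $0\le\varpi'\lesssim\varpi/\q$. Moreover $w\lesssim\q^{1+\gamma/5}w'$. We write $\|u\|_\varpi^2=\int_{\mathbb{R}^3}|u(t,x)|^2\varpi\,dx$.

\subsection{Vector fields}
The set $\cZ$ consists of $\partial_\mu$, $\Omega_{ij}=x_i\partial_j-x_j\partial_i$, $\Omega_{0i}=t\partial_i+x_i\partial_t$ and $S=t\partial_t+r\partial_r$. It spans a Lie algebra. A product $Z^I$ of $|I|$ of these fields acts on Cartesian components, and $\Lie^I$ is the corresponding product of Lie derivatives of covariant tensors. Since $\partial Z$ is constant, $\Lie_Z$ commutes with $\partial$, and $\Lie_Z-Z$ is a constant matrix. Hence $Z^I$ and $\Lie^I$ are interchangeable in sums of norms over $|I|\le k$. Also $\Lie_Zm=c_Zm$ with $c_Z$ constant. The identities
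\[
(t+r)L=S+\omega^i\Omega_{0i},\quad (t-r)\uL=S-\omega^i\Omega_{0i},\quad te_A=e_A^i\Omega_{0i},\quad re_A=\omega^ie_A^j\Omega_{ij}
\]
show that each vector of $\cT$ is a bounded combination of the $Z/\tau$, and that
\begin{equation}\label{E:Zbound}
\q|\partial u|+\tau|\pb u|\lesssim\sum_{|I|\le1}|\Lie^Iu| .
\end{equation}

\subsection{Forms}
For $p$-forms, $p\le2$, let $\langle\Phi,\Psi\rangle=\frac1{p!}\Phi_{\mu\cdots}\Psi^{\mu\cdots}$ and $(\dv\Phi)_{\cdots}=\partial^\mu\Phi_{\mu\cdots}$. We identify vectors with one-forms and write $i_0$ for contraction with $\partial_t$. Thus $\langle i_X\Phi,e\rangle=\langle\Phi,X\wedge e\rangle$. For $p=1,2$ put
\[
[\Phi]=|L\wedge\Phi|+|i_L\Phi| .
\]
This seminorm vanishes exactly on the \emph{radiative} forms $L\wedge e$, where $e$ is a scalar if $p=1$ and is tangent to the spheres if $p=2$. It is therefore comparable to the distance from $\Phi$ to these forms. In particular $[d\phi]\approx|\pb\phi|$ and $[F]\approx|F|_{L\cN}+|F|_{\cT\cT}$.

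\subsection{The unknowns and the energy}
We split
\[
g=m+h,\qquad h=h^{(0)}+h^{(1)},\qquad h^{(0)}_{\mu\nu}=\chi(r/t)\chi(r)\frac{2M}r\delta_{\mu\nu},
\]
and put $h_I=\Lie^Ih^{(1)}$ and $F_I=\Lie^IF$. The symbol $\Phi_I$ stands for any of the closed forms $F_I$ and $d(h_I)_{\mu\nu}$, and sums over $\Phi_I$ include all of them. The energy of \cite{Sp} is
\[
\cE(t)^2=\sup_{0\le t'\le t}\sum_{|I|\le\ell}\big(\|\partial Z^Ih^{(1)}\|_w^2+\|F_I\|_w^2\big)\approx\sup_{0\le t'\le t}\sum_{|I|\le\ell}\|\Phi_I\|_w^2 .
\]
Any other negative exponent in the definition of $w$ for $q<0$ gives an equivalent energy.

\section{The Equations in Wave Coordinates}\label{S:equations}

The purpose of this section is to put both field equations in divergence form and to isolate their quadratic parts.

Let $\Gamma_{\mu\alpha\beta}[k]=\frac12(\partial_\alpha k_{\beta\mu}+\partial_\beta k_{\alpha\mu}-\partial_\mu k_{\alpha\beta})$ and $W_\mu[k]=\partial^\alpha k_{\alpha\mu}-\frac12\partial_\mu\tr k$. The wave coordinate condition is $\Gamma_\mu:=g^{\alpha\beta}\Gamma_{\mu\alpha\beta}[h]=0$, that is,
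\begin{equation}\label{E:gauge}
W_\mu[h]=(m^{\alpha\beta}-g^{\alpha\beta})\Gamma_{\mu\alpha\beta}[h].
\end{equation}
By the classical expression for the Ricci tensor (see \cite[(4)]{LSKOR}), the Einstein equations become, under this condition,
\begin{equation}\label{E:reduced}
g^{\alpha\beta}\partial_\alpha\partial_\beta h_{\mu\nu}=2g^{\alpha\alpha'}g^{\beta\beta'}\big(\partial_\alpha h_{\beta\mu}\partial_{\alpha'}h_{\beta'\nu}-\Gamma_{\mu\alpha\beta}[h]\Gamma_{\nu\alpha'\beta'}[h]\big)-2T_{\mu\nu}+g_{\mu\nu}g^{\alpha\beta}T_{\alpha\beta}.
\end{equation}
Define an operator $\sA=\sA(h,F)$ on one-forms and on two-forms by
\[
(\sA\Phi)^\mu=|\det g|^{1/2}\Phi^{\#\mu},\qquad
(\sA\Phi)^{\mu\nu}=-|\det g|^{1/2}\big(2\Lag_1\Phi^{\#\mu\nu}+\Lag_2{}^\star\Phi^{\#\mu\nu}\big).
\]
It is of class $C^{\ell+1}$. By \eqref{E:Lag}, in both cases
\begin{equation}\label{E:A}
\sA=\mathrm{Id}+\sK(h)+\sA_2,\qquad \sK(k)\Phi=\tfrac12(\tr k)\Phi-k\cdot\Phi,\qquad \sA_2=O(|h|^2+|F|^2),
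\end{equation}
where $(k\cdot\Phi)_\mu=k_\mu{}^\alpha\Phi_\alpha$ and $(k\cdot\Phi)_{\mu\nu}=k_\mu{}^\alpha\Phi_{\alpha\nu}+k_\nu{}^\alpha\Phi_{\mu\alpha}$.

The equation $d\mathcal{M}=0$ says that $|\det g|^{1/2}\,{}^\star\!\mathcal{M}^{\#}$ has zero coordinate divergence. The gauge condition says the same of $|\det g|^{1/2}g^{-1}$. We therefore obtain
\begin{equation}\label{E:div}
\dv(\sA F)=0,\qquad \dv(\sA\,dh_{\mu\nu})=Q_{\mu\nu}(\partial h,\partial h)+Q'_{\mu\nu}(F,F)+\mathcal{C}_{\mu\nu},
\end{equation}
where
\begin{align*}
Q_{\mu\nu}(\partial k,\partial k')&=2\partial^\alpha k^\beta{}_\mu\,\partial_\alpha k'_{\beta\nu}-2\Gamma_\mu{}^{\alpha\beta}[k]\,\Gamma_{\nu\alpha\beta}[k'],\\
Q'_{\mu\nu}(F,F')&=-2F_\mu{}^\alpha F'_{\nu\alpha}+m_{\mu\nu}\langle F,F'\rangle .
\end{align*}
The remainder $\mathcal{C}$ is a quadratic form in $(\partial h,F)$ whose coefficients are $C^{\ell+1}$ functions of $(h,F)$ vanishing at the origin.

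Let $\sN$ be the linearized operator: $\sN=\sA$ on one-forms, and $\sN=\partial(\sA F)/\partial F$ on two-forms. The form $\sA F$ is the $\langle\cdot,\cdot\rangle$-gradient in $F$ of $-|\det g|^{1/2}\Lag$, so in the second case $\sN$ is a Hessian. Thus in both cases
\begin{equation}\label{E:N}
\sN\text{ is symmetric for }\langle\cdot,\cdot\rangle,\qquad \sN=\mathrm{Id}+\sK(h)+\sN_2,\qquad \sN_2=O(|h|^2+|F|^2).
\end{equation}

Finally we record the properties of $h^{(0)}$. Where both cutoffs equal $1$, we have $\Box h^{(0)}=0$ and $W[h^{(0)}]=0$, with $\Box=\partial^\alpha\partial_\alpha$. Elsewhere $r\le\frac34\max(1,t)$, so $\q\approx\tau$ and $w\approx1$. Put $\zeta=|M|\tau^{-2}w^{-1/2}$. Since $w^{1/2}\lesssim\q$, we get
\begin{equation}\label{E:h0}
\begin{gathered}
|\partial^n\Lie^Ih^{(0)}|\lesssim|M|\tau^{-1-n},\qquad \|\zeta\|_w\lesssim|M|(1+t)^{-1/2},\\
|W[\Lie^Ih^{(0)}]|+|M|\tau^{-3}\lesssim\q\tau^{-1}\zeta,\qquad |\Box\Lie^Ih^{(0)}|+|M|\tau^{-4}\lesssim\tau^{-1}\zeta .
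\end{gathered}
\end{equation}

\section{The Initial Value Problem}\label{S:IVP}

We now construct the local solution and bound its initial energy.

At $t=0$ let $a^2=1-2M\chi(r)/r$ and
\begin{equation}\label{E:data}
\begin{gathered}
g_{00}=-a^2,\quad g_{0j}=0,\quad g_{jk}=\mathring g_{jk},\quad \partial_tg_{jk}=2a\mathring K_{jk},\\
\partial_tg_{00}=-2a^3\mathring g^{ik}\mathring K_{ik},\qquad
\partial_tg_{0j}=a^2\mathring g^{ik}\big(\partial_i\mathring g_{kj}-\tfrac12\partial_j\mathring g_{ik}\big)-a\partial_ja .
\end{gathered}
\end{equation}
The second line is the condition $\Gamma_\mu|_{t=0}=0$.\footnote{These are the data of \cite{Sp}, with the sign of $\partial_tg_{00}$ fixed by the gauge condition.} The terms of $\partial_tg_{0j}$ that are linear in $h^{(0)}$ cancel. Hence $\partial_th^{(1)}|_{t=0}$ is a combination of $\mathring K$, $\partial_x\mathring h^{(1)}$ and $h\,\partial_xh^{(0)}$, with coefficients smooth in $h$. By the implicit function theorem, $F|_{t=0}$ is a $C^{\ell+1}$ function of $(h,\mathring{\mathfrak D},\mathring{\mathfrak B})$ that vanishes when $\mathring{\mathfrak D}=\mathring{\mathfrak B}=0$.

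We use the following classical facts \cite{Ka,Ma}. A quasilinear symmetric hyperbolic system on $\mathbb{R}^{1+3}$, with $C^\ell$ coefficients and data uniformly locally in $H^\ell$, has a unique local solution, which is continuous in time with values in $H^\ell_{\rm loc}$. The solution obeys the $H^\ell$ energy estimate on domains of dependence. It can be continued as long as its uniformly local $H^\ell$ norm stays bounded and its values stay in a compact subset of the region of hyperbolicity.

\begin{proposition}[Local solution]\label{P:local}
If $E+|M|$ is small, these data launch a unique solution of \eqref{E:system} and \eqref{E:gauge} on a slab $[0,T)\times\mathbb{R}^3$. The energy $\cE$ is finite and continuous, $h^{(1)}(t,x)\to0$ as $r\to\infty$, and $\cE(0)\lesssim E+|M|$. The solution can be continued as long as $\cE$ stays bounded and $|h|+|F|$ stays small.
\end{proposition}

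\begin{proof}
Regard $\widetilde\Lag=|\det g|^{1/2}\Lag$ as a function of the coordinate electric and magnetic fields $\mathbf{E},\mathbf{B}$. The electromagnetic equations consist of
\[
\partial_t\widetilde\Lag_{\mathbf E}+\curl\widetilde\Lag_{\mathbf B}=0,\qquad\partial_t\mathbf B+\curl\mathbf E=0,
\]
and of the constraints that $\widetilde\Lag_{\mathbf E}$ and $\mathbf B$ have zero spatial divergence, which these equations preserve. After the second equation is multiplied by the positive matrix $-\widetilde\Lag_{\mathbf{BB}}$, the pair is symmetric hyperbolic. Together with \eqref{E:reduced}, it forms a symmetric hyperbolic system for $(h,\partial h,F)$.

For a solution, $T_{\mu\nu}$ is divergence free, so the argument of Choquet-Bruhat \cite{CB} applies. Namely, the Bianchi identity gives a homogeneous linear wave system for $\Gamma_\mu$, whose data vanish by \eqref{E:data} and the constraints. Thus $\Gamma_\mu=0$ and \eqref{E:system} holds.

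To treat the weights, take a dyadic $R\ge2$ and let $y_R(t,x)=(h^{(1)},R\partial h^{(1)},RF)(Rt,Rx)$. On $\{1/2<r<4,\ 0\le t\le1/10\}$, this solves a symmetric hyperbolic system with coefficients bounded in $C^\ell$ uniformly in $R$. Since $\Box h^{(0)}=0$ there, the source at $y_R=0$ is $O(|M|R^{-2})$ together with its derivatives. Apply the energy estimate, and then use the equation and the Moser product estimates to eliminate time derivatives. This gives, for $t\le1/10$,
\[
\sum_{j\le\ell}\|\partial_t^jy_R(t)\|_{H^{\ell-j}(1<r<2)}\lesssim \eta_R:=\|y_R(0)\|_{H^\ell(1/2<r<4)}+|M|R^{-2}.
\]
Hence the annulus $R<r<2R$ contributes $O(R^{2+2\gamma}\eta_R^2)$ to $\cE^2$ up to time $R/10$. By the description of the data, the Hardy inequality \eqref{E:Hardy} for $\mathring h^{(1)}$, and $\gamma<1$, we have $\sum_RR^{2+2\gamma}\eta_R^2\lesssim(E+|M|)^2$. Bounded regions need no rescaling. This proves the bound for $\cE(0)$. It also shows that the tails of $\cE$ are uniformly small on bounded time intervals, so $\cE$ is finite and continuous. Finally, $h^{(1)}(t)-h^{(1)}(0)\in H^\ell$ tends to zero at infinity.
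\end{proof}

The reduced system of \cite{Sp} agrees with ours when $\Gamma_\mu=0$, and it has the same principal part. So this solution is also the unique solution of that system.

\section{Algebraic Estimates}\label{S:algebra}

All the null structure that we need is found by evaluating the quadratic terms on radiative fields. Below, $k,k'$ are symmetric two-tensors and $\Phi,\Psi$ are $p$-forms with $p=1$ or $2$.

\begin{lemma}[Linear identities]\label{L:linear}
We have $[L\wedge i_0\Psi]\lesssim[\Psi]$ and $|\partial k|_{L\cT}\lesssim|\pb k|+|W[k]|$. If $\Phi$ is closed, then $[\partial_\alpha\Phi]\lesssim|\pb\Phi|+|\dv\Phi|$.
\end{lemma}

\begin{proof}
If $\Psi$ is radiative, then $L\wedge i_0\Psi=-\Psi$. This gives the first bound. For the others, substitute $\partial_\mu=\pb_\mu-L_\mu\partial_t$. Up to $\pb$ derivatives, $d\Phi=-L\wedge\partial_t\Phi$, $\dv\Phi=-i_L\partial_t\Phi$, and $W_\mu[k]=-L^\alpha\partial_tk_{\alpha\mu}+\frac12L_\mu\tr\partial_tk$. Contract the last identity with the vectors of $\cT$, which annihilate $L_\mu$.
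\end{proof}

\begin{lemma}[The quasilinear terms]\label{L:K}
For radiative forms,
\begin{equation}\label{E:Krad}
\langle\sK(k)(L\wedge e),L\wedge e'\rangle=-k_{LL}\langle e,e'\rangle .
\end{equation}
For arbitrary $\Phi,\Psi$ and an arbitrary $(p-1)$-form $e$,
\begin{gather}
|\langle\sK(k)\Phi,\Psi\rangle|\lesssim|k_{LL}||\Phi||\Psi|+|k|\big([\Phi]|\Psi|+|\Phi|[\Psi]\big),\label{E:K}\\
\langle\dv(\sK(k)\Phi),e\rangle=-\langle\sK(\partial_tk)\Phi+\sK(k)\partial_t\Phi,L\wedge e\rangle+O\big(|\pb k||\Phi|+|k||\pb\Phi|\big)|e| .\label{E:divK}
\end{gather}
\end{lemma}

\begin{proof}
Radiative forms are mutually orthogonal, so the trace term in $\sK$ does not contribute to \eqref{E:Krad}. This settles $p=1$. For $p=2$, use $k\cdot(L\wedge e)=(k\cdot L)\wedge e+L\wedge(k\cdot e)$ and the orthogonality of $L$ to $L,e,e'$. Bilinearity then gives \eqref{E:K}. Identity \eqref{E:divK} follows from $\dv=-i_L\partial_t+O(\pb)$.
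\end{proof}

\begin{lemma}[The semilinear terms]\label{L:Q}
There are scalars $|P|\lesssim|\partial k|_{\cT\cT}|\partial k'|_{\cT\cT}$ and $|P'|\lesssim|F||F'|$ such that
\begin{align*}
|Q(\partial k,\partial k')-P\,L\otimes L|&\lesssim\big(|\pb k|+|W[k]|\big)|\partial k'|+|\partial k|\big(|\pb k'|+|W[k']|\big),\\
|Q'(F,F')-P'L\otimes L|&\lesssim[F]|F'|+|F|[F'] .
\end{align*}
\end{lemma}

\begin{proof}
Put $b=\partial_tk$, $b'=\partial_tk'$ and $P=-\frac12\sum_{A,B}b_{AB}b'_{AB}$. By bilinearity, it suffices to show that $Q=P\,L\otimes L$ at a point where $\pb k$, $\pb k'$, $W[k]$ and $W[k']$ vanish. There $\partial_\alpha k=-L_\alpha b$ and $b_{L\mu}=\frac12L_\mu\tr b$, and likewise for $k'$. The first term of $Q$ vanishes because $L$ is null. Expanding the second gives
\begin{align*}
4\Gamma_\mu{}^{\alpha\beta}[k]\Gamma_{\nu\alpha\beta}[k']&=2b_{L\mu}b'_{L\nu}-2L_\nu b_\mu{}^\beta b'_{L\beta}-2L_\mu b_L{}^\beta b'_{\beta\nu}+L_\mu L_\nu b^{\alpha\beta}b'_{\alpha\beta}\\
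&=L_\mu L_\nu\big(b^{\alpha\beta}b'_{\alpha\beta}-\tfrac12\tr b\,\tr b'\big).
\end{align*}
Since $b_{LL}=b_{LA}=0$ and $b_{L\uL}=-\tr b$, the last bracket equals $\sum b_{AB}b'_{AB}$. The second estimate follows in the same way from $Q'(L\wedge e,L\wedge e')=-2\langle e,e'\rangle L\otimes L$.
\end{proof}

\section{The Bootstrap Assumption and Its Consequences}\label{S:decay}

In this section we bound the unknowns and their favorable parts, both pointwise and in $L^2$. The pointwise bounds use only the Klainerman--Sobolev inequality and radial integration at fixed time.

Let $\delta=\gamma/10$. We assume that $E+|M|\le\mathring\eps\le\eps$, with $\eps$ small, and that on $[0,T)$
\begin{equation}\label{E:boot}
\cX(t):=\cE(t)+\Big(\sum_{|I|\le\ell}\int_0^t\big\|[\Phi_I]\big\|_{w'}^2\,dt'\Big)^{1/2}\le\eps(1+t)^\delta .
\end{equation}
We introduce a decay rate $\lambda$, a gain $\theta$, and an auxiliary rate $\kappa$:
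\[
\lambda=\eps\tau^{-1+\delta}\q^{-1/2},\qquad\theta=(\q/\tau)^{\gamma/2},\qquad\kappa=\tau^{-1+\delta}\q^{-\delta}.
\]
Since $\q\lesssim\tau$, they satisfy
\begin{equation}\label{E:rates}
\q\lambda\lesssim\eps,\qquad\tau^{-1}+\lambda\lesssim\kappa,\qquad\q\kappa\lesssim\theta,\qquad|M|\tau^{-2}\lesssim\theta\lambda\lesssim\eps\tau^{-1-4\delta}.
\end{equation}
The unknowns and their favorable parts are measured by
\begin{align*}
U_k&=\zeta+\sum_{|I|\le k}\big(|\Phi_I|+\q^{-1}|h_I|\big),&U&=U_\ell,\\
G_k&=\theta U_k+\sum_{|I|\le k}\big([\Phi_I]+\q^{-1}|h_I|_{LL}\big),&G&=G_\ell .
\end{align*}
When integrating from $r=\infty$, we use that $\tau$ increases with $r$ and that
\begin{equation}\label{E:radial}
\int_q^\infty\langle q'\rangle^{-s}\sigma(q')\,dq'\lesssim\q^{1-s}\sigma(q)\qquad(0\le s\le\delta).
\end{equation}

\begin{proposition}[Bounds for $U$]\label{P:U}
We have
\begin{equation}\label{E:U}
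\|U\|_w\lesssim\eps(1+t)^\delta,\qquad U_{\ell-2}\lesssim\eps\tau^{-1+\delta}\sigma\lesssim\lambda .
\end{equation}
\end{proposition}

\begin{proof}
Since $|h_I|\lesssim|h^{(1)}|+\tau\sum_{|J|<|I|}|\partial h_J|$ and $\cE<\infty$, we have $\liminf_{r\to\infty}|h_I|=0$ on almost every ray. The first bound thus follows from \eqref{E:Hardy} and \eqref{E:h0}. For $|I|\le\ell-2$, inequality \eqref{E:KS} gives $|\Phi_I|\lesssim\eps\tau^{-1+\delta}\sigma$. Integrating $\partial_rh_I$ from infinity gives the same bound for $\q^{-1}|h_I|$. It also holds for $\zeta$.
\end{proof}

The next lemma disposes of all terms whose structure is irrelevant. A \emph{factor of degree $n$} is a component of $\partial^nh_J$, $\partial^{n-1}F_J$ or $\partial^n\Lie^Jh^{(0)}$, with $n\le2$. In the first two cases its \emph{order} is $|J|$ if $n\le1$ and $|J|+1$ if $n=2$. In the third case its order is $0$.

\begin{lemma}[Products]\label{L:products}
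Consider a product of at least $j$ factors, of total degree at least $n$ and total order at most $\ell+1$, in which each factor has order at most $k\le\ell$. If all factors come from $h^{(0)}$, the product is $O(|M|\tau^{-j-n})$. Otherwise it is $O(\q^{j-n}\lambda^{j-1}U_k)$.
\end{lemma}

\begin{proof}
The first claim is \eqref{E:h0}. By \eqref{E:Zbound}, a factor of degree $n'$ and order $k'$ that does not come from $h^{(0)}$ is $O(\q^{1-n'}U_{k'})$. Use this for such a factor of highest order. Every other factor comes from $h^{(0)}$ or has order at most $\ell-2$, so it is $O(\q^{1-n'}\lambda)$. Surplus factors are harmless because $\q\lambda\lesssim1$.
\end{proof}

By the chain rule and Taylor's formula, differentiating the nonlinear terms in \eqref{E:gauge} and \eqref{E:div} produces such products, with bounded coefficients. No coefficient function is differentiated more than $\ell+1$ times. We differentiate with $\hat\Lie^I$, the product of the operators $\Lie_Z+c_Z$, because
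\[
\hat\Lie^I\dv=\dv\Lie^I,\qquad\hat\Lie^IW[k]=W[\Lie^Ik].
\]

\begin{lemma}[First-order consequences of the equations]\label{L:firstorder}
We have
\begin{align}
|W[h_I]|+|\partial h_I|_{L\cT}&\lesssim|\pb h_I|+\q\kappa U_{|I|}\lesssim G_{|I|}&&(|I|\le\ell),\label{E:W}\\
\q^{-1}|\pb h_I|+|\pb\Phi_I|+[\partial_\alpha\Phi_I]&\lesssim\kappa U_{|I|+1}\lesssim\q^{-1}G_{|I|+1}&&(|I|<\ell).\label{E:dPhi}
\end{align}
\end{lemma}

\begin{proof}
Apply $\hat\Lie^I$ to \eqref{E:gauge}. Lemma \ref{L:products} with $(j,n)=(2,1)$ and \eqref{E:h0} give $|W[h_I]|\lesssim\q(\lambda+\tau^{-1})U_{|I|}$. Now \eqref{E:W} follows from Lemma \ref{L:linear} and \eqref{E:rates}.

The first two terms in \eqref{E:dPhi} are $O(\tau^{-1}U_{|I|+1})$ by \eqref{E:Zbound}. So is the third for one-forms, since $[\partial_\alpha d\phi]\approx|\pb\partial_\alpha\phi|$. For two-forms, apply $\hat\Lie^I$ to $\dv F=\dv((\mathrm{Id}-\sA)F)$. Lemma \ref{L:products} with $(j,n)=(2,2)$ gives $|\dv F_I|\lesssim\lambda U_{|I|+1}$, and Lemma \ref{L:linear} applies.
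\end{proof}

\begin{proposition}[Pointwise bounds for $G$]\label{P:Gpoint}
For $|I|\le\ell-3$,
\begin{gather}
[\Phi_I]+\q|\pb\Phi_I|+|\partial h_I|_{L\cT}\lesssim\eps\tau^{-2+2\delta}\q^{1-\delta}\sigma,\label{E:good}\\
|h_I|_{L\cT}\lesssim\eps\tau^{-1-\gamma+\delta}+\eps\tau^{-2+2\delta}(1+q_-)^{3/2-\delta}.\label{E:hLT}
\end{gather}
Consequently $G_{\ell-3}\lesssim\theta\lambda$. Moreover, if $j,k\le\ell$ and $j+k\le\ell+1$, then
\begin{equation}\label{E:UG}
U_jU_k\lesssim\lambda U,\qquad U_jG_k\lesssim\lambda G .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{E:U}, $\kappa U_{\ell-2}\lesssim\eps\tau^{-2+2\delta}\q^{-\delta}\sigma$. Lemma \ref{L:firstorder} then gives \eqref{E:good} for every term but $[F_I]$. For that term, use $[F_I]\le\int_r^\infty[\partial_rF_I]\,dr'$ together with \eqref{E:dPhi} and \eqref{E:radial}.

Next integrate the bound for $|\partial_rh_I|_{L\cT}$ from infinity. The part of the ray where $q'>0$ contributes at most a constant times
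\[
\eps\int_0^\infty(\tau+q')^{-2+2\delta}\langle q'\rangle^{-\gamma-\delta}dq'\lesssim\eps\tau^{-1-\gamma+\delta}.
\]
The part where $q'<0$ contributes the second term of \eqref{E:hLT}.

The right side of \eqref{E:good}, and $\q^{-1}$ times that of \eqref{E:hLT}, are $O((\q/\tau)^\gamma\lambda)$. Hence $G_{\ell-3}\lesssim\theta\lambda$. Since $\ell\ge6$, one of $j,k$ is at most $\ell-3$. So \eqref{E:UG} follows from this bound, \eqref{E:U} and $\theta U\le G$.
\end{proof}

\begin{remark}\label{R:exponent}
The proofs of \eqref{E:U}, \eqref{E:good} and \eqref{E:hLT} use \eqref{E:boot} only through $\cE(t)\lesssim\eps(1+t)^\delta$. They hold, with uniform constants, for any exponent in $[0,\gamma/10]$ in place of $\delta$.
\end{remark}

\begin{proposition}[Integrated bounds for $G$]\label{P:Gint}
We have
\begin{equation}\label{E:Gint}
\int_0^T(1+t)^{2\delta}\|\tau^{-1}G\|_v\,dt\lesssim\eps,\qquad
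\int_0^T\!\!\int_{\mathbb{R}^3}(\lambda G+\tau^{-1}\zeta)\,Uw\,dx\,dt\lesssim\eps^3+\eps|M| .
\end{equation}
\end{proposition}

\begin{proof}
Apply the second inequality of \eqref{E:Hardy} to $(h_I)_{LL}$, and bound $\partial_r(h_I)_{LL}$ by the middle expression in \eqref{E:W}. This gives
\[
\|\tau^{-1}G\|_v\lesssim\sum_{|I|\le\ell}\big\|\tau^{-1}[\Phi_I]\big\|_v+\|\tau^{-1}\theta U\|_v .
\]
Now $\tau^{-2}v\lesssim\tau^{-1-8\delta}w'$ and $\theta^2v=\tau^{-10\delta}w$. Therefore
\[
\|\tau^{-1}G\|_v\lesssim(1+t)^{-1/2-4\delta}\sum_{|I|\le\ell}\big\|[\Phi_I]\big\|_{w'}+\eps(1+t)^{-1-4\delta}.
\]
By Cauchy--Schwarz and \eqref{E:boot}, the times with $R\le1+t\le2R$ contribute $O(\eps R^{-\delta})$ to the first integral. Summing over dyadic $R$ proves the first bound.

Since $\tau\lesssim(1+t)\q$ and $\delta+\gamma/2<1/2$, we have $\|\lambda G\|_w\lesssim\eps(1+t)^\delta\|\tau^{-1}G\|_v$. The second bound now follows from the first, \eqref{E:U} and \eqref{E:h0}.
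\end{proof}

\section{The Commuted Equations and the Weighted Energy Estimate}\label{S:energy}

We continue to assume \eqref{E:boot}. We first identify the two borderline terms in the commuted equations, and then prove an energy inequality that absorbs everything else.

\begin{definition}
A $(p-1)$-form $f$ is \emph{negligible} if, at each point and for every $p$-form $\Psi$,
\[
|\langle f,i_0\Psi\rangle|\lesssim(\lambda G+\tau^{-1}\zeta)|\Psi|+\lambda U[\Psi].
\]
\end{definition}

In particular, terms of size $\lambda G$, $\tau^{-1}\zeta$, $\q\lambda^2U$, $|M|\tau^{-2}U$ or $|M|\tau^{-4}$ are negligible, by \eqref{E:h0} and \eqref{E:rates}. The factors of the borderline source will be controlled by
\[
V_k=\sum_{|I|\le k}\Big(|F_I|+\sum_{Z\in\cZ}\sum_{\alpha,\nu}\tau^{-1}\big|Z^\mu\partial_\alpha(h_I)_{\mu\nu}\big|\Big).
\]
Note that $|\partial h_I|_{\cT\cN}\lesssim V_{|I|}\lesssim U_{|I|}$.

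\begin{proposition}[The commuted equations]\label{P:commuted}
For $|I|\le\ell$, modulo negligible terms,
\begin{equation}\label{E:commuted}
\dv(\sN F_I)=\sum_{|J|\le\ell}b_{IJ}F_J,\qquad
\dv\big(\sN\,d(h_I)_{\mu\nu}\big)=\sum_{|J|\le\ell}b'_{IJ}\,d(h_J)_{\mu\nu}+L_\mu L_\nu P_I .
\end{equation}
Here $b_{IJ},b'_{IJ}$ are linear maps of size $O(|M|/\tau)$ that do not depend on $\mu,\nu$, and $|P_I|\lesssim V_{\ell-2}V_\ell$.
\end{proposition}

\begin{proof}
Apply $\hat\Lie^I$ to \eqref{E:div}, regarding $\partial h$ as a three-tensor whose first index is the form index. Each of $\sK$, $Q$, $Q'$ is a bilinear expression $B$ built from $m$ and $m^{-1}$. It therefore satisfies
\[
\Lie_ZB(u,u')=B(\Lie_Zu,u')+B(u,\Lie_Zu')+\mathrm{const}\cdot B(u,u').
\]
Split $h=h^{(0)}+h^{(1)}$ and use \eqref{E:A} and \eqref{E:N}. Then $\dv(\sN\Phi_I)$ is a constant-coefficient combination of the following five kinds of terms, in which $|I_1|+|I_2|\le|I|$.

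\emph{(i) Cubic terms.} These are $\hat\Lie^I\mathcal{C}$ and $\dv(\Lie^I(\sA_2\Phi)-\sN_2\Phi_I)$, with $\Phi=F$ or $\partial h$. The terms containing $\partial\Phi_I$ cancel by the definition of $\sN$, so every remaining factor has order at most $\ell$. Lemma \ref{L:products} with $(j,n)=(3,2)$ shows that these terms are negligible.

\emph{(ii) Sources due to $h^{(0)}$.} These are $\Box\Lie^Ih^{(0)}$, $\dv(\sK(\Lie^{I_1}h)\partial\Lie^{I_2}h^{(0)})$, and the terms of $Q$ with an argument $\partial\Lie^Jh^{(0)}$. By \eqref{E:h0}, they are $O(\tau^{-1}\zeta+|M|\tau^{-2}U)$ and so negligible.

\emph{(iii) The terms $\dv(\sK(\Lie^{I_1}h^{(0)})\Phi_{I_2})$ with $|I_2|<|I|$.} If the derivative falls on $h^{(0)}$, the result is $O(|M|\tau^{-2}U)$. Otherwise, observe that $\partial_\alpha\Phi_{I_2}$ is itself some $\Phi_J$ with $|J|\le\ell$ and with the same indices $\mu,\nu$. This gives the sums in \eqref{E:commuted}.

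\emph{(iv) The terms $f=\dv(\sK(h_{I_1})\Phi_{I_2})$ with $|I_2|<|I|$.} Let $j=|I_1|$ and $k=|I_2|+1$. By \eqref{E:Zbound} and Lemma \ref{L:firstorder},
\begin{align*}
|\partial h_{I_1}|+\q^{-1}|h_{I_1}|&\lesssim U_j,&|\pb h_{I_1}|+|\partial h_{I_1}|_{LL}+\q^{-1}|h_{I_1}|_{LL}&\lesssim G_j,\\
|\Phi_{I_2}|+\q|\partial\Phi_{I_2}|&\lesssim U_k,&[\Phi_{I_2}]+\q\big([\partial_t\Phi_{I_2}]+|\pb\Phi_{I_2}|\big)&\lesssim G_k .
\end{align*}
Use \eqref{E:divK} with $e=i_0\Psi$, then \eqref{E:K} and $[L\wedge i_0\Psi]\lesssim[\Psi]$. The result is
\[
|\langle f,i_0\Psi\rangle|\lesssim(G_jU_k+U_jG_k)|\Psi|+U_jU_k[\Psi].
\]
By \eqref{E:UG}, $f$ is negligible.

\emph{(v) The terms $Q(\partial h_{I_1},\partial h_{I_2})$ and $Q'(F_{I_1},F_{I_2})$.} These occur only in the metric equation. By Lemma \ref{L:Q}, \eqref{E:W} and \eqref{E:UG}, each equals $P\,L\otimes L+O(\lambda G)$ with $|P|\lesssim V_{|I_1|}V_{|I_2|}\le V_{\ell-2}V_\ell$.
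\end{proof}

\begin{proposition}[The energy inequality]\label{P:energy}
Let $\Psi=(\Psi_a)$ be a finite family of closed one-forms and two-forms, continuous in time with values in $L^2(w\,dx)$. Suppose that $|\Psi|\lesssim U$, $[\Psi]\lesssim G$, and
\[
\dv(\sN\Psi_a)=O\big(|M|\tau^{-1}|\Psi|+H\big)+\text{negligible terms}
\]
for some function $H\ge0$. Then for $\varpi\in\{w,v\}$ and $t<T$,
\[
\|\Psi(t)\|_\varpi+\Big(\int_0^t\big\|[\Psi]\big\|_{\varpi'}^2dt'\Big)^{1/2}\lesssim(1+t)^{C|M|}\Big(\|\Psi(0)\|_\varpi+(\eps^3+\eps|M|)^{1/2}+\int_0^t\|H\|_\varpi dt'\Big).
\]
\end{proposition}

\begin{proof}
With a sum over the family understood, let
\[
J^\mu=\tfrac12\delta^\mu_0\langle\sN\Psi,\Psi\rangle-\langle\sN\Psi,dx^\mu\wedge i_0\Psi\rangle .
\]
Since $\Psi$ is closed, Cartan's formula gives $d\,i_0\Psi=\partial_t\Psi$. As $\sN$ is symmetric, it follows that
\begin{equation}\label{E:identity}
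\partial_\mu(\varpi J^\mu)+\varpi'\big\langle\sN\Psi,\tfrac12\Psi+L\wedge i_0\Psi\big\rangle=\varpi\Big(\tfrac12\langle(\partial_t\sN)\Psi,\Psi\rangle-\langle\dv(\sN\Psi),i_0\Psi\rangle\Big).
\end{equation}
For $\Psi\in L^2$ this holds in the sense of distributions, by mollification and Friedrichs' lemma.

If $\sN$ is replaced by the identity, then $J^0$ is the usual positive energy density. The coefficient of $\varpi'$ then becomes
\[
\tfrac12\big(\Psi_L^2+\Psi_{e_1}^2+\Psi_{e_2}^2\big)\quad(p=1),\qquad
\tfrac12\big(\Psi_{Le_1}^2+\Psi_{Le_2}^2+\tfrac14\Psi_{L\uL}^2+\Psi_{e_1e_2}^2\big)\quad(p=2),
\]
which is comparable to $[\Psi]^2$. Since $|\sN-\mathrm{Id}|\lesssim\eps$, we still have $J^0\approx|\Psi|^2$.

Consider the contributions of the three parts of $\sN-\mathrm{Id}$ to the $\varpi'$ term and the $\partial_t\sN$ term, recalling that $\varpi'\lesssim\varpi/\q$.
\begin{itemize}
\item $\sK(h^{(0)})$ contributes $O(|M|\tau^{-1}|\Psi|^2\varpi)$.
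\item $\sK(h^{(1)})$ contributes $O((G_0U^2+U_0GU)\varpi)=O(\lambda GU\varpi)$, by \eqref{E:K}, \eqref{E:W} and \eqref{E:UG}.
\item $\sN_2$ contributes $O(\q\lambda^2U^2\varpi)=O(\lambda GU\varpi)$.
\end{itemize}
The negligible terms contribute $O((\lambda G+\tau^{-1}\zeta)U\varpi)$.

Let $Y(t)$ be the supremum over $[0,t]$ of the left side of the asserted inequality. Integrate \eqref{E:identity}, and use $\varpi\le w$ and \eqref{E:Gint}. For $t_1\le t$ we obtain
\[
Y(t_1)^2\lesssim\|\Psi(0)\|_\varpi^2+\eps^3+\eps|M|+Y(t)\int_0^t\|H\|_\varpi dt'+|M|\int_0^{t_1}\frac{Y(t')^2}{1+t'}dt' .
\]
Apply Gronwall's lemma in $t_1$, set $t_1=t$, and solve the resulting quadratic inequality for $Y(t)$.
\end{proof}

\section{Global Existence and Stability}\label{S:global}

We state two theorems. The first improves the bootstrap assumption, and the second is the stability theorem.

\subsection{Statement of the theorems and proof of global stability}

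\begin{theorem}[Improved energy bound]\label{T:energy}
Suppose that $E+|M|\le\mathring\eps\le\eps$, that $\eps$ is sufficiently small, and that \eqref{E:boot} holds on $[0,T)$. Then on $[0,T)$
\[
\cX(t)\le C\big\{(\eps\mathring\eps)^{1/2}+\eps^{3/2}+\eps^2\ln(1+t)\big\}(1+t)^{C|M|}.
\]
\end{theorem}

\begin{theorem}[Global stability of Minkowski spacetime]\label{T:main}
Let $\ell\ge6$ and $0<\gamma<1/2$, and assume \eqref{E:Lag}. There is $\eps_\ell>0$ with the following property. Let the data be as in the introduction, with $E+|M|\le\eps\le\eps_\ell$. Then the reduced data of Section \ref{S:IVP} launch a unique classical solution of \eqref{E:system} in wave coordinates on all of $\mathbb{R}^{1+3}$. Every geodesic of $g$ is complete, and
\begin{equation}\label{E:mainE}
\cE(t)\lesssim\eps\big(1+\eps\ln(1+|t|)\big)(1+|t|)^{C|M|}\lesssim\eps(1+|t|)^{c\eps}.
\end{equation}
Moreover, for all $Z\in\cZ$,
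\begin{align}
|\partial h|_{\cT\cN}+|F|+\big(1+\ln(1+|t|)\big)^{-1}|\partial h|&\lesssim\eps\tau^{-1},\label{E:D1}\\
|\partial h|_{L\cT}+|\partial Zh|_{LL}&\lesssim\eps\tau^{-2+c\eps}\q^{1/2},\label{E:D2}\\
|h|_{L\cT}+|Zh|_{LL}&\lesssim|M|\tau^{-1}+\eps\tau^{-1-\gamma+c\eps}+\eps\tau^{-2+c\eps}(1+q_-)^{3/2}.\label{E:D3}
\end{align}
Finally, for $|I|\le\ell-2$ and $|J|\le\ell-3$,
\begin{align}
|\partial Z^Ih^{(1)}|+\q^{-1}|Z^Ih^{(1)}|+|\Lie^IF|&\lesssim\eps\tau^{-1+c\eps}\sigma,\label{E:D4}\\
|\pb Z^Jh^{(1)}|+\q|\pb\Lie^JF|+|\Lie^JF|_{L\cN}+|\Lie^JF|_{\cT\cT}&\lesssim\eps\tau^{-2+c\eps}\q\sigma .\label{E:D5}
\end{align}
\end{theorem}

\begin{remark}
These are the conclusions of the main theorem in the 2010 version of \cite{Sp}, with one necessary correction. There the left side of \eqref{E:D3} is stated to be $O(\eps\tau^{-2+c\eps}\q^{3/2})$. That bound follows from \eqref{E:D3} where $\q\ge\tau^{2/3}$. It is false on the cone $q=0$ whenever $M\ne0$, because \eqref{E:hLT} gives $h_{LL}=4M/t+o(1/t)$ there. The estimate proved in the body of \cite{Sp} is $O(\eps\tau^{-1}(1+q_-)^{1/2+\delta})$, and \eqref{E:D3} implies it.
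\end{remark}

\begin{proof}[Proof of Theorem \ref{T:main}]
Write $\mathring\eps$ for the number called $\eps$ in the statement, and put $\eps=A\mathring\eps$. For large $A$, Proposition \ref{P:local} shows that \eqref{E:boot} holds for a short time. As long as it holds, Theorem \ref{T:energy} gives
\[
\cX(t)\le C\eps\big\{A^{-1/2}+\eps^{1/2}+\eps\ln(1+t)\big\}(1+t)^{C|M|}\le\tfrac12\eps(1+t)^\delta,
\]
provided $A$ is fixed large and $\mathring\eps$ is then taken small. Also $|h|+|F|\lesssim\eps$ by \eqref{E:U} and \eqref{E:h0}. By continuity and Proposition \ref{P:local}, the solution is global, and \eqref{E:boot} and \eqref{E:mainE} hold for all time.

By Remark \ref{R:exponent}, we may now replace $\delta$ by $c\eps$ in \eqref{E:U}, \eqref{E:good} and \eqref{E:hLT}. This gives \eqref{E:D4} and \eqref{E:D5}. Together with \eqref{E:h0}, it also gives \eqref{E:D2} and \eqref{E:D3} with $\Lie_Zh$ in place of $Zh$. The difference $(\Lie_Zh-Zh)_{LL}$ equals $2h(X,L)$, where $X=L^\alpha\partial_\alpha Z$. Since $m(X,L)=\frac12c_Zm(L,L)=0$, the vector $X$ lies in the span of $\cT$. So the difference is $O(|h|_{L\cT})$, and the corresponding difference of derivatives is $O(|\partial h|_{L\cT})$.

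Estimate \eqref{E:D1} and geodesic completeness are proved in Sections \ref{SS:sharp} and \ref{SS:geodesics}.
\end{proof}

\subsection{Proof of Theorem \ref{T:energy}}

\emph{Step 1: the tangential components, with the weight $v$.} Let $\pi$ be a Cartesian component of $Z/\tau$, where $Z\in\cZ$. Then $|\partial^n\pi|\lesssim\tau^{-n}$ and $|S\pi|\lesssim\tau^{-1}$. Since $2S=(t+r)L-q\uL$, it follows that $|L\pi|\lesssim\q\tau^{-2}$. For a component $\phi$ of $h_I$, $|I|\le\ell$, we have $d(\pi\phi)=\pi\,d\phi+O(\theta U)$ and
\[
\dv\big(\sN\,d(\pi\phi)\big)-\pi\dv(\sN\,d\phi)=2\langle\sN\,d\pi,d\phi\rangle+\phi\dv(\sN\,d\pi)=O(\tau^{-1}G).
\]
The last step uses the bounds
\[
|\langle d\pi,d\phi\rangle|\lesssim|L\pi||\partial\phi|+|\partial\pi||\pb\phi|,\qquad|\phi|\lesssim\q U,\qquad|\sN-\mathrm{Id}|+\q|\partial\sN|\lesssim\q\lambda\lesssim\theta .
\]

Let $\Psi$ be the family of all the forms $F_I$ and $d\big(\tau^{-1}Z^\mu(h_I)_{\mu\nu}\big)$ with $|I|\le\ell$. Contract the second equation of \eqref{E:commuted} with $Z^\mu/\tau$. Since $|Z^\mu L_\mu|=|Zq|\lesssim\q$, the term containing $P_I$ becomes $O(\theta\lambda U)$, which is negligible. Since $b'_{IJ}$ does not depend on $\mu,\nu$, the sum becomes $O(|M|\tau^{-1}|\Psi|+\tau^{-1}G)$.

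Hence Proposition \ref{P:energy} applies with $\varpi=v$ and $H=\tau^{-1}G$. By \eqref{E:Gint} and \eqref{E:U},
\begin{equation}\label{E:V}
\|V_\ell\|_v\lesssim\|\Psi\|_v+\|\theta U\|_v\lesssim\eps(1+t)^{C|M|}.
\end{equation}

\emph{Step 2: all components, with the weight $w$.} Apply at most two fields of $\cZ$ to one of the functions whose absolute values make up $V_{\ell-2}$. The result is $O(V_\ell)$. This follows from the Leibniz rule for Lie derivatives, because $\cZ$ spans a Lie algebra and $|Z^J\tau^{-1}|\lesssim\tau^{-1}$. So \eqref{E:KS} gives $V_{\ell-2}\lesssim\tau^{-1}(\q v)^{-1/2}\|V_\ell\|_v$. Since $\gamma<1/2$,
\[
(\q v)^{-1/2}(w/v)^{1/2}=\q^{\gamma-1/2}w^{-1/2}\le1 .
\]
Together with \eqref{E:V}, this yields
\[
\|V_{\ell-2}V_\ell\|_w\lesssim(1+t)^{-1}\|V_\ell\|_v^2\lesssim\eps^2(1+t)^{-1+C|M|}.
\]
Now apply Proposition \ref{P:energy} to the family of all $\Phi_I$, $|I|\le\ell$, with $\varpi=w$ and $H=V_{\ell-2}V_\ell$. As $\cE(0)+|M|\lesssim\mathring\eps\le(\eps\mathring\eps)^{1/2}$, the theorem follows. \qed

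\subsection{Proof of the sharp decay estimate \eqref{E:D1}}\label{SS:sharp}

We use the transport argument of \cite{LR,Sp}, which is now needed only for the undifferentiated fields. Again $\delta=\gamma/10$. Where $\q\approx\tau$ we have $\lambda\lesssim\eps/\tau$, and \eqref{E:D1} follows from \eqref{E:U}. This covers the boundary and the complement of $\mathcal{D}=\{t>0,\ r>(1+t)/2\}$. In $\mathcal{D}$ we have $r\approx\tau$.

Let $\Phi$ be $dh_{\mu\nu}$ or $F$. In the first case put $e=1$ and $\beta=-\frac12\Phi_{\uL}$. In the second put $e=e_A$ and $\beta=-\frac12F(\uL,e_A)$, for $A=1,2$. These are the coefficients of the radiative part of $\Phi$. The rest of $\Phi$ is $O(\theta\lambda)=O(\eps/\tau)$ by Proposition \ref{P:Gpoint}. We claim that
\begin{equation}\label{E:flat}
\langle\dv\Phi,e\rangle=2r^{-1}L(r\beta)+O(r^{-1}\theta\lambda).
\end{equation}
For $\Phi=d\phi$, this comes from $\Box\phi=-r^{-1}L(r\uL\phi)+r^{-1}L\phi+r^{-2}\Delta_{S^2}\phi$. For $F$, use polar coordinates, with angular coordinate indices $a,b$ and with $\nabla$ the connection of the spheres. Then
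\[
(\dv F)_a=-\tfrac12(LF_{\uL a}+\uL F_{La})+\nabla^bF_{ba},\qquad LF_{\uL a}-\uL F_{La}+\partial_aF_{L\uL}=0,
\]
the second identity being part of $dF=0$. Eliminate $\uL F_{La}$, and note that $r^{-1}\partial_a$ is parallel along $L$. In both cases the remaining terms are $r^{-1}$ times favorable components of $\Phi$ and of $\Lie_{\Omega_{ij}}\Phi$. They are therefore $O(r^{-1}(G_1+|M|\tau^{-2}))$, which proves \eqref{E:flat}.

Next, \eqref{E:divK}, \eqref{E:Krad}, Lemma \ref{L:firstorder} and $G_1\lesssim\theta\lambda$ give
\[
\langle\dv(\sK(h)\Phi),e\rangle=h_{LL}\partial_t\beta+O(\theta\lambda^2).
\]
The cubic terms in \eqref{E:div} are $O(\q\lambda^3)=O(\theta\lambda^2)$. By Lemma \ref{L:Q}, the quadratic source is $L_\mu L_\nu P+O(\theta\lambda^2)$ with $|P|\lesssim|\partial h|_{\cT\cN}^2+|F|^2$. Set $\Lambda=L+\frac12h_{LL}\partial_t$. Using \eqref{E:rates}, we conclude that
\[
\Lambda(r\beta)=O(\eps\tau^{-1-3\delta})+\begin{cases}0,&\Phi=F,\\ \frac12rL_\mu L_\nu P,&\Phi=dh_{\mu\nu}.\end{cases}
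\]

Along the integral curves of $\Lambda$ the frame is parallel, $\Lambda r=1$ and $\Lambda t\approx1$. Followed backward, each curve reaches $\partial\mathcal{D}$, where $|r\beta|\lesssim\eps$. The term containing $P$ vanishes on contraction with a vector of $\cT$. Integration therefore gives $|F|+|\partial h|_{\cT\cN}\lesssim\eps/\tau$. Hence $r|P|\lesssim\eps^2/\tau$, and a second integration gives $\tau|\partial h|\lesssim\eps+\eps^2\ln(1+t)$. \qed

\subsection{Proof of geodesic completeness}\label{SS:geodesics}

Let $z(s)=(t(s),x(s))$, $0\le s<s_*<\infty$, be an affinely parametrized geodesic of any causal type. It suffices to show that $\dot z$ is bounded. Constants $C'$ may depend on the geodesic and on $s_*$.

Put $\xi=g_{0\mu}\dot z^\mu$, so that $\dot\xi=\frac12(\partial_th)(\dot z,\dot z)$. Since $g(\dot z,\dot z)$ is constant and $|h|\lesssim\eps$, we have $|\dot z|\lesssim|\xi|+C'$. Choose $\xi_0>|\xi(0)|$ so large that $|\xi|\ge\xi_0$ implies $|\dot t|\ge1$ and $|\dot z|\approx|\dot t|\approx|\xi|$.

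We bound the variation of $\ln|\xi|$ over an interval on which $|\xi|\ge\xi_0$. There $t$ is monotone. After splitting the interval at $t=0$, and reflecting time or reversing the parameter if necessary, we may assume $t\ge0$ and $\dot t>0$. The vector $\dot z+\frac12\dot q\,\uL$ lies in the span of $\cT$. So \eqref{E:D1} and $|\partial h|\lesssim\lambda\lesssim(1+t)^{-1/4}\q^{-9/8}$ give, for almost every $s$,
\[
|\dot\xi|/|\xi|\lesssim\eps(1+t)^{-1}\dot t+(1+t)^{-1/4}\q^{-9/8}|\dot q| .
\]
This also holds on the axis, where $|\partial h|\lesssim\eps/\tau$.

Write $|\dot q|=2\max(\dot q,0)-\dot q$. Conservation of $g(\dot z,\dot z)$ gives
\[
\dot q\le|\dot x|-\dot t\le C'+C|h|\dot t\le C'+C\q(1+t)^{-1+\delta}\dot t .
\]
Thus the term containing $\max(\dot q,0)$ has integral at most $C'$. So does the term containing $-\dot q$, after an integration by parts, because $\q^{-9/8}$ has a bounded primitive and $(1+t)^{-1/4}$ is monotone.

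With $t_*(s)=\max_{[0,s]}|t|$, it follows that $|\dot z(s)|\le C'(1+t_*(s))^{C\eps}$ on all of $[0,s_*)$. Integrating gives $t_*\le C'(1+t_*)^{C\eps}$. Since $C\eps<1$, the function $t_*$ is bounded, and hence so is $\dot z$. \qed

\appendix
\section{Weighted Klainerman--Sobolev and Hardy Inequalities}

The inequalities below are variants of those in \cite{LR}. We include their short proofs.

\begin{lemma}[Klainerman--Sobolev inequality]
For $\varpi\in\{w,v\}$,
\begin{equation}\label{E:KS}
\tau(\q\varpi)^{1/2}|\phi|\lesssim\sum_{|I|\le2}\|Z^I\phi\|_\varpi .
\end{equation}
\end{lemma}

\begin{proof}
For $\varpi=1$ this is Klainerman's inequality; see \cite[Ch.~VI]{Ho}. The smooth function $\tilde q=(r^2-t^2)/\tau$ has the sign of $q$, and it satisfies $1+|\tilde q|\approx\q$ and $|Z^I\tilde q|\lesssim\q$. Smooth out $\varpi^{1/2}$ near $0$ and evaluate it at $\tilde q$. This gives a function $\psi\approx\varpi^{1/2}$ with $|Z^I\psi|\lesssim\psi$. Apply the unweighted inequality to $\psi\phi$.
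\end{proof}

\begin{lemma}[Hardy inequalities]
If $\liminf_{r\to\infty}|\phi|=0$ on almost every ray, then
\begin{equation}\label{E:Hardy}
\|\q^{-1}\phi\|_w\lesssim\|\partial_r\phi\|_w,\qquad\|\tau^{-1}\q^{-1}\phi\|_v\lesssim\|\tau^{-1}\partial_r\phi\|_v .
\end{equation}
\end{lemma}

\begin{proof}
Each of $w,v$ is comparable to a weight $\varpi$ that equals $\q^{s_+}$ for $q>0$ and $\q^{s_-}$ for $q<0$, with $s_+>1>s_-$. For such a weight, $(\varpi/\q)'\approx\varpi/\q^2$. Let $\rho=r^2$ in the first case and $\rho=r^2/\tau^2$ in the second. Since $\rho$ is nondecreasing in $r$, integration by parts along a ray gives
\[
\int_0^R\frac{\varpi\rho}{\q^2}\phi^2\,dr\lesssim\frac{\varpi\rho}{\q}\phi^2\Big|_{r=R}+\int_0^R\frac{\varpi\rho}{\q}|\phi||\partial_r\phi|\,dr .
\]
For $R>t$, the bound $|\phi(R)|\le\int_R^\infty|\partial_r\phi|\,dr$, Cauchy--Schwarz and $s_+>1$ show that the boundary term is $O(\int_R^\infty|\partial_r\phi|^2\varpi\rho\,dr)$. Apply Cauchy--Schwarz to the last integral, let $R\to\infty$, and integrate over the sphere.
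\end{proof}

\begin{thebibliography}{LSKOR06}
\bibitem[Ali01]{Al} S. Alinhac, \emph{The null condition for quasilinear wave equations in two space dimensions I}, Invent. Math. \textbf{145} (2001), 597--618.
\bibitem[BFJST21]{BFJST} L. Bigorgne, D. Fajman, J. Joudioux, J. Smulevici and M. Thaller, \emph{Asymptotic stability of Minkowski space-time with non-compactly supported massless Vlasov matter}, Arch. Ration. Mech. Anal. \textbf{242} (2021); arXiv:2003.03346.
\bibitem[CB52]{CB} Y. Four\`es-Bruhat, \emph{Th\'eor\`eme d'existence pour certains syst\`emes d'\'equations aux d\'eriv\'ees partielles non lin\'eaires}, Acta Math. \textbf{88} (1952), 141--225.
\bibitem[Chr00]{Ch} D. Christodoulou, \emph{The action principle and partial differential equations}, Princeton University Press, 2000.
\bibitem[CK93]{CK} D. Christodoulou and S. Klainerman, \emph{The global nonlinear stability of the Minkowski space}, Princeton University Press, 1993.
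\bibitem[Gha26]{Gh} S. Ghanem, \emph{Decoupled energy estimates for tensorial non-linear wave equations and applications}, arXiv:2603.00799.
\bibitem[H\"or97]{Ho} L. H\"ormander, \emph{Lectures on nonlinear hyperbolic differential equations}, Springer, 1997.
\bibitem[Hun15]{Hu} C. Huneau, \emph{Stability of Minkowski space-time with a translation space-like Killing field}, arXiv:1511.07002.
\bibitem[Kat75]{Ka} T. Kato, \emph{The Cauchy problem for quasi-linear symmetric hyperbolic systems}, Arch. Ration. Mech. Anal. \textbf{58} (1975), 181--205.
\bibitem[Lin16]{Li} H. Lindblad, \emph{On the asymptotic behavior of solutions to the Einstein vacuum equations in wave coordinates}, arXiv:1606.01591.
\bibitem[LR10]{LR} H. Lindblad and I. Rodnianski, \emph{The global stability of Minkowski space-time in harmonic gauge}, Ann. of Math. \textbf{171} (2010), 1401--1477.
\bibitem[LT17]{LT} H. Lindblad and M. Taylor, \emph{Global stability of Minkowski space for the Einstein--Vlasov system in the harmonic gauge}, arXiv:1707.06079.
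\bibitem[LSKOR06]{LSKOR} L. Lindblom, M. Scheel, L. Kidder, R. Owen and O. Rinne, \emph{A new generalized harmonic evolution system}, Classical Quantum Gravity \textbf{23} (2006); arXiv:gr-qc/0512093.
\bibitem[Loi09]{Lo} J. Loizelet, \emph{Solutions globales des \'equations d'Einstein--Maxwell}, Ann. Fac. Sci. Toulouse Math. \textbf{18} (2009), 565--610.
\bibitem[LOW26]{LOW} J. Luk, S.-J. Oh and C. Warnick, \emph{Stability of the Minkowski spacetime in Newman--Unti gauge}, arXiv:2606.31090.
\bibitem[Maj84]{Ma} A. Majda, \emph{Compressible fluid flow and systems of conservation laws in several space variables}, Springer, 1984.
\bibitem[She26]{Sh} D. Shen, \emph{The stability of Minkowski spacetime}, arXiv:2605.26506.
\bibitem[Spe10]{Sp} J. Speck, \emph{The global stability of the Minkowski spacetime solution to the Einstein-nonlinear electromagnetic system in wave coordinates}, arXiv:1009.6038 (2010); journal version in Anal. PDE \textbf{7} (2014), 771--901.
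\bibitem[Zip00]{Zi} N. Zipser, \emph{The global nonlinear stability of the trivial solution of the Einstein--Maxwell equations}, Ph.D. thesis, Harvard University, 2000.
\end{thebibliography}
\end{document}
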